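\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Fb}{\bar F}
\newcommand{\tN}{t_N^{clog}}
\newcommand{\tF}{t_{N_F}^{clog}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Incremental Clogging of a Sticky Filter - Exact Solution and Universal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the 1$D$ model of Krishna Mohan and Sen, in which rods of random length gradually clog a row of sticky pores and overhang into neighboring pores. Their simulations suggested that the time of the $N$th clogging grows as $\tN\propto N^{\nu}$, with an exponent that varies continuously with the parameters. We show that the clogged fraction follows from a closed linear integral equation, and that $\nu=1$ in a large filter at fixed parameters. When rods rarely stick to a clean pore, and cakes spread at a finite rate, we prove that $\nu=1/2$ and that the clogging curve takes the Avrami form, with a calculable amplitude and a controlled error. We also obtain the lifetime of the filter and a universal $\tau^{-2}$ tail for the waiting times between cloggings.
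\end{abstract}

\maketitle

The air in a sealed cabin passes through the same filter many times, and the useful life of that filter is set by the rate at which dust closes its pores. A pore need not be closed by a single grain. One grain may narrow it, smaller grains may then finish the job, and the deposit may spread over the next pore. We study how this cooperative process, known as {\em incremental clogging}, determines the number of clogged pores as a function of time.

Krishna Mohan and Sen~\cite{kms} introduced a 1$D$ model of the process, with rods of mean size $\mu$, pores of size $s$ and a sticking threshold $\lambda$. For Gaussian rod sizes, they fitted the simulated time of the $N$th clogging to
\begin{equation}
\tN\propto N^{\nu},\qquad \nu=\mu^{-0.62}(1-\lambda)^{-0.2}.
\label{fit}
\end{equation}
We know of no analytical treatment of their model. Clogging times have been calculated for parallel pores that close in a single step and are either independent or coupled through the total flow (see, for example, \cite{redner,sauret,barre,kelly}). Interaction between nearby pores has been observed and described phenomenologically~\cite{liot}, and its effect on the clogging time is raised as an open direction in~\cite{kelly}. The closest solved problems lie outside filtration. One is the Kolmogorov-Johnson-Mehl-Avrami model, where nuclei grow at a prescribed speed~\cite{kjma,bnk} and the time of complete coverage is known~\cite{chiu}. The other is cooperative sequential adsorption, where sites fill at prescribed rates and an empty site shields its two sides from each other~\cite{evans}. We borrow the shielding idea. In the filter, however, each pore has a continuous state and hands a random overhang to the next, so that the growth law must itself be derived.

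The present work gives an exact solution of the model and replaces Eq.~(\ref{fit}) by proven asymptotic laws. In these laws the exponents are pure numbers, while $\mu$ and $\lambda$ set the amplitudes and the crossovers.

{\it The Model System:}~~Pores are labeled from left to right by the integers. Pore $i$ has an open width $w_i$. It is {\em clean} if $w_i=s$, as all pores are initially, {\em open} if $w_i>0$, and {\em clogged} if $w_i=0$. Rod lengths $r$ are independent, with any density $\phi$ that is positive on $r>0$, and we write $\Fb(x)=\Pr(r>x)$. This includes the Gaussian, bimodal, exponential and Lorentzian cases of~\cite{kms}, restricted to positive lengths.

Fix $0<\lambda\le1$ and let $x^+=\max(x,0)$. A rod that lands on an open pore $i$ passes through if $r<\lambda w_i$. Otherwise it sticks, with an overhang $o=(r-w_i)^+$, and $w_i\to(w_i-r)^+$. A rod that lands on a clogged pore joins the cake, with an overhang $o=(r-X)^+$. In both cases $w_{i+1}\to(w_{i+1}-o)^+$, and no further pore is affected. These formulas are our reading of rules that~\cite{kms} states in words. That paper does not say where a rod settles on a cake, so we let the offset $X$ be drawn independently for each rod from an arbitrary distribution on $[0,s]$. The choice $X=0$ simply continues the rule for open pores. Following~\cite{kms}, we call a rod {\em big} if $r\ge\lambda s$. We will need the probabilities
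\begin{gather}
p=\Fb(\lambda s),\quad a=\Fb(s),\quad a'=\Fb(2s),\nonumber\\
b=\Pr(\lambda s\le r_1<s\le r_1+r_2),\quad q=\Pr(r>X),
\end{gather}
where $r_1$ and $r_2$ are two independent rod lengths.

Each pore receives its own Poisson stream of rods, at unit rate in a continuous time $\theta$. To avoid edge effects, we take the filter to be a block of $N_F$ consecutive pores of the infinite line. The time $t$ of~\cite{kms} is the number of rods that have landed on the block, so $t=N_F\theta$ up to fluctuations of order $\sqrt{N_F\theta}$. Let $T_i$ be the value of $\theta$ at which pore $i$ clogs, and $O_i$ the overhang it passes on at that instant; $O_i=0$ if the pore is clogged by an overhang from the left. We put $S(\theta)=\Pr(T_0>\theta)$, $n=1-S$ and $\rho=dn/d\theta$. Only rods landing on $i$ or $i-1$ can change $w_i$, so an open pore clogs at a rate of at most 2.

Two one-pore problems serve as building blocks. Each is solved by a Poisson sum over the number of rods received. An {\em isolated} pore starts clean and receives no overhangs. Let $g(\theta,dw)$ be the distribution of its width on $w>0$, and $G(\theta)$ the total weight of $g$. It clogs at time $\theta$ with overhang $o$ at the rate $j(\theta,do)=do\int g(\theta,dw)\,\phi(w+o)$. The width left by a rod is a nondecreasing function of the previous width, and overhangs only reduce widths. Hence no pore clogs later than an isolated pore that receives the same rods. A {\em fed} pore is one whose left neighbor is clogged. Let $f(w;\theta,do)$ be the joint density of its clogging time and overhang when it starts from width $w$; for $w=0$ this is a unit mass at $\theta=0$, $o=0$.

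The fed pore defines a front speed. Suppose that a clean pore receives an overhang $o$ as its left neighbor clogs. Let $d(o)$ be the mean time it then takes to clog, and $\Pi(o,do')$ the distribution of the overhang it passes on. Cakes may clog the pore before any rod lands on it, so $\delta=\inf_o\Pi(o,\{0\})$ is positive. By Doeblin's theorem~\cite{mt}, $\Pi$ then has a unique stationary distribution $\pi$, and $\Pi^k(o,\cdot)$ is within total variation distance $(1-\delta)^k$ of $\pi$. We define
\begin{gather}
\frac1v=\int\pi(do)\,d(o),\qquad M=\frac{d_*}{\delta},\nonumber\\
d_*=\max\left\{\sup_o d(o),\ \frac{\lceil1/\lambda\rceil}{\Fb(\lambda(1-\lambda)s)}\right\}.
\label{speed}
\end{gather}
Clearly $1/v\le d_*\le M$. Also $v\le4$, because $d(o)\ge1/2$ for $o<s$, while an overhang $o\ge s$ is always followed by $o=0$ and so has stationary weight at most $1/2$.

Call an open pore {\em active} if it is fed or has received a big rod. The mean remaining life of an active pore is at most $d_*$, whatever its past. For a fed pore this is immediate. After a big rod we have $w\le(1-\lambda)s$, so all rods longer than $\lambda(1-\lambda)s$ stick, and $\lceil1/\lambda\rceil$ of them suffice.

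The constant $M$ does not grow merely because big rods are rare. If $\Pr(r-X\ge s/k)\ge h$ for an integer $k$, then $d(o)\le k/h$ and $\delta\ge[h/(1+h)]^k$. For $X=0$, direct rods and cakes clog a fed pore at the same rate $\Fb(w)$, so $\delta=1/2$ and $M\le8/\Fb(s/4)$ for all $\lambda\ge1/4$.

{\em Results:} We will show that $S(\theta)$ is determined exactly by the linear equation (\ref{exact}) below, and that it obeys three laws. First, $\rho(0)=a+a'$ and, for all $\theta$,
\begin{equation}
\left|n(\theta)-a\theta-\tfrac12b\theta^2\right|\le a'\theta+2a\theta^2+p\theta^3 .
\label{early}
\end{equation}
Second, for $1\le\theta\le c/p$,
\begin{equation}
-\ln S(\theta)=\tfrac12\,pv\theta^2\left[1+O(\theta^{-1}+p\theta)\right],
\label{avrami}
\end{equation}
where $c>0$ and the implied constant depend only on an upper bound for $M$. Third,
\begin{equation}
\lim_{\theta\to\infty}\frac{\rho(\theta)}{S(\theta)}=\gamma\equiv p+q .
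\label{late}
\end{equation}
Moreover, the number of clogged pores $N_{cl}$ has mean $N_Fn$ and satisfies
\begin{equation}
{\rm Var}\,N_{cl}\le N_F\,nS\,(3+2\theta).
\label{var}
\end{equation}

These laws fix the exponent. Solve $N_Fn(\theta)=N$ for $\theta$, and apply Chebyshev's inequality with Eq.~(\ref{var}) at the times $(1\pm\epsilon)\theta$. The result is
\begin{subequations}
\label{main}
\begin{align}
\tN&\simeq N/(a+a'),\label{mainA}\\
\tN&\simeq(2N_FN/b)^{1/2},\label{mainB}\\
\tN&\simeq N_F\left[\frac{2}{pv}\ln\frac{N_F}{N_F-N}\right]^{1/2},\label{mainC}
\end{align}
\end{subequations}
where $\simeq$ means that the ratio tends to 1 in probability. The three forms hold, respectively,
\begin{itemize}
\item[({\em a})] at fixed parameters, for $1\ll N\ll N_F$;
\item[({\em b})] if $b/p$ stays away from zero, for $1+N_Fa^2/p\ll N\ll pN_F$;
\item[({\em c})] if $p\to0$ with $M$ bounded, for $1\le pN_F\ll N\le(1-\epsilon)N_F$.
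\end{itemize}
In each case $(3+2\theta)/N\to0$, as the use of Chebyshev's inequality requires. Thus $\nu=1$ at fixed parameters, and Eq.~(\ref{fit}) can only describe a slope over a finite range. Cases ({\em b}) and ({\em c}) both give $\nu=1/2$ for $N\ll N_F$. In the former this is because two rods are needed to clog a pore. In the latter it is because clogged domains nucleate at a constant rate and then grow at speed $v$.

This accounts for the size of the exponents in~\cite{kms}. Take its values $\mu=5$, $s=9$, $\lambda=0.8$ and $N_F=10^5$. Gaussian rods of unit variance have $p=1.39\times10^{-2}$, $a=3.2\times10^{-5}$ and $b\ge(p-a)\Fb(1.8)>0.99p$. The linear term of Eq.~(\ref{early}) dominates only for $\theta<2a/b\approx0.005$, by which time about $0.03$ pores have clogged on average. A simulation therefore begins in regime ({\em b}), and indeed Eq.~(\ref{fit}) gives $\nu=0.51$. Exponential rods have $a=0.165$ and $b=0.060$, so the linear term dominates for all $\theta\ll1$. The corresponding fit in~\cite{kms} gives $\nu=0.85$.

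We begin the derivation with the exact solution. A pore passes nothing to the right until it clogs. Up to the time $T_{-1}$, therefore, pore 0 evolves as an isolated pore, independently of everything to its left. In particular,
\begin{equation}
\Pr(T_{-1}>\theta,\ T_0>\theta)=S(\theta)G(\theta).
\label{shield}
\end{equation}
At $T_{-1}$ it receives $O_{-1}$. From then on it is fed, by rods that are independent of the past. The pairs $(T_i,O_i)$ thus form a Markov chain in the index $i$. Their joint density $J(\theta,do)$ is the same for all $i$, so
\begin{align}
J(\theta,do)={}&S(\theta)\,j(\theta,do)+\int_0^\theta\!du\int\! J(u,do')\nonumber\\
&\times\int g(u,dw)\,f\big((w-o')^+;\theta-u,do\big),
\label{exact}
\end{align}
with $S(\theta)=1-\int_0^\theta du\int J(u,do)$. Only one-pore quantities enter the kernel, and no correlation has been neglected.

To solve Eq.~(\ref{exact}), compare two systems that have the same rods on pores $1,2,\ldots$ but different inputs to pore 1. A discrepancy can move from $i$ to $i+1$ only when a rod lands on $i$. To reach pore $\ell$ by time $\theta$, it needs a time-ordered sequence of rods on pores $1,\ldots,\ell-1$. Such a sequence has probability
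\begin{equation}
Q_\ell(\theta)=\sum_{k\ge\ell-1}e^{-\theta}\frac{\theta^k}{k!}\le\frac{\theta^{\ell-1}}{(\ell-1)!}.
\label{cone}
\end{equation}
The infinite line is therefore well defined as a limit of half lines. Each iteration of Eq.~(\ref{exact}) advances the chain by one pore, so its solution among probability distributions is unique. Starting from $J=0$, $\ell$ iterations give $S(\theta)$ to within $Q_\ell(\theta)$.

The same comparison gives Eq.~(\ref{var}). Let $S_\ell$ be the probability that pore $\ell$ is open when pore 1 is isolated. Shielding gives $\Pr(T_0>\theta,T_\ell>\theta)=SS_\ell$. A discrepancy at pore $\ell$ requires both $T_0\le\theta$ and the sequence of rods just described, and these are independent. Hence $|S_\ell-S|\le nQ_\ell$, and the covariance at distance $\ell$ is at most $nSQ_\ell$. Since $\sum_{\ell\ge1}Q_\ell=1+\theta$, Eq.~(\ref{var}) follows.

We next prove Eq.~(\ref{early}). At $\theta=0$ a pore clogs at rate $a$ through its own rods and at rate $a'$ through those of its neighbor, which gives $\rho(0)$. Keeping only histories of the isolated pore with one or two rods gives $n\ge1-G\ge e^{-\theta}(a\theta+b\theta^2/2)$, which implies the lower bound because $b\le p$. Conversely, an isolated pore can clog only through a rod longer than $s$, an ordered pair of the kind counted by $b$, or a big rod followed by two more rods. Thus $1-G\le a\theta+b\theta^2/2+p\theta^3/6$, and similarly $1-G\le a\theta+p\theta^2/2$.

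If pore 0 is clogged at $\theta$ while its isolated copy is not, then $T_{-1}\le T_0\le\theta$. By Eq.~(\ref{shield}), cloggings with $T_{-1}<T_0=u$ occur at a rate of at most $2S(1-G)\le2au+pu^2$. Cloggings with $T_{-1}=T_0=u$ occur at the rate
\begin{equation}
\rho_2(u)=\av{\Fb(w_{-1}+w_0);\ \mbox{both open}},
\end{equation}
where $\av{Z;{\cal E}}$ is the mean of $Z$ times the indicator of the event ${\cal E}$. By Eq.~(\ref{active}) below, pore $-1$ is open and not clean with probability at most $pu$. The same bound holds, independently, for the isolated pore 0. Hence $\rho_2\le a'+2apu+p^2u^2$. Integrating these two rates and adding $1-G$ gives the upper bound in Eq.~(\ref{early}).

The proof of Eq.~(\ref{avrami}) rests on counting in two ways the time that a pore spends active, as in Little's law for queues~\cite{little}. Let $U$ be the time at which the first big rod lands on pore 0. It is exponential with rate $p$ and independent of $T_{-1}$. Pore 0 is clean until $A=\min(U,T_{-1})$, and active from $A$ to $T_0$. Since $\Pr(A>\theta)=e^{-p\theta}S(\theta)$, the density of active pores is exactly
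\begin{equation}
Y(\theta)=y(\theta)S(\theta),\qquad y(\theta)=1-e^{-p\theta}\le p\theta .
\label{active}
\end{equation}
We claim that, for every interval $I=(\theta_1,\theta_2]$,
\begin{gather}
\Big|S(\theta_1)-S(\theta_2)-v\int_IY\,du\Big|\le16ME,\label{key}\\
E=Y(\theta_1)+Y(\theta_2)+p\int_Ie^{-pu}S(u)\,du .\nonumber
\end{gather}
The terms of $E$ are the probabilities of three exceptional events: pore 0 is active at $\theta_1$, it is active at $\theta_2$, or $A=U\in I$.

Let $\cF$ be the event $A=T_{-1}\in I$. It coincides with $\{T_0\in I\}$ unless an exceptional event occurs. It also coincides with $\{T_{-1}\in I\}$ unless $A=U\in I$ or $U\le\theta_1<T_{-1}$, and the last event has probability $Y(\theta_1)$. So $\cF$ differs from each of these two events with probability at most $E$.

The time that pore 0 spends active during $I$ has mean $\int_IY$. This time equals $(T_0-A)1_{\cF}$, plus $T_0-\theta_1$ if the pore is active at $\theta_1$, minus $T_0-\theta_2$ if it is active at $\theta_2$, plus $T_0-U$ if $A=U\in I$. Each correction has conditional mean at most $d_*$. On $\cF$ the pore is clean when it receives $O_{-1}$, so $T_0-A$ has conditional mean $d(O_{-1})$ and $O_0$ has the distribution $\Pi(O_{-1},\cdot)$. Therefore
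\begin{equation}
\Big|\int_IY\,du-\av{d(O_{-1});\cF}\Big|\le d_*E .
\label{count}
\end{equation}

To remove the memory carried by the overhangs, we use the standard Poisson equation of a Markov chain~\cite{mt}. The function $\psi=\sum_{k\ge0}(\Pi^kd-1/v)$ satisfies $|\psi|\le d_*/\delta=M$ and $d=1/v+\psi-\Pi\psi$. Hence
\[
\av{d(O_{-1});\cF}=\frac{\Pr(\cF)}{v}+\av{\psi(O_{-1});\cF}-\av{\psi(O_0);\cF}.
\]
Replace $\cF$ by $\{T_{-1}\in I\}$ in the first two terms on the right, and by $\{T_0\in I\}$ in the third. The error is at most $(1/v+2M)E$. The two terms in $\psi$ now cancel by translation invariance, and the first becomes $[S(\theta_1)-S(\theta_2)]/v$. Together with Eq.~(\ref{count}), the total error is at most $4ME$. Multiplying by $v\le4$ proves Eq.~(\ref{key}).

We apply Eq.~(\ref{key}) twice. For $I=(0,\theta]$ it reads $S=1-v\int_0^\theta yS\,du-\varepsilon(\theta)$, with $|\varepsilon(\theta)|\le32Mp\theta$. Put $\Lambda(\theta)=v\int_0^\theta y\,du=\frac12pv\theta^2[1+O(p\theta)]$. Solving the linear equation for $S$ gives
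\[
S=e^{-\Lambda(\theta)}-\varepsilon(\theta)+\int_0^\theta vy(u)\,e^{\Lambda(u)-\Lambda(\theta)}\varepsilon(u)\,du ,
\]
so $|S-e^{-\Lambda}|\le64Mp\theta$. For $\theta\le p^{-1/2}$ we have $\Lambda\le2$. If $c$ is small enough, it follows that $-\ln S=\Lambda+O(p\theta)$, which is Eq.~(\ref{avrami}) in this range.

For $p^{-1/2}\le\theta\le c/p$ we take $I=(\theta,\infty)$ and put $R(\theta)=\int_\theta^\infty Y\,du$, which is at most $d_*$. Since $pe^{-pu}\le y(u)/u$ and $1/\theta\le p\theta$, we have $E\le p\theta(S+R)$. Equation~(\ref{key}) then gives $S=vR[1+O(p\theta)]$, and so
\[
\frac{d\ln R}{d\theta}=-\frac{yS}{R}=-vy\,[1+O(p\theta)].
\]
Integrating from $p^{-1/2}$, and using the previous range for the initial value, we get $-\ln S=\Lambda[1+O(p\theta)]+O(p\theta)$. This completes the proof of Eq.~(\ref{avrami}).

We turn to the last pores and Eq.~(\ref{late}). Let $B(u)$ be the supremum, over initial widths, of the probability that a fed pore survives for a time $u$, with $B=1$ for $u<0$. Any $\lceil1/\lambda\rceil$ big rods clog a pore, so $G(u)\le e^{-pu+o(u)}$. For small $\eta>0$, a fed pore is clogged by any $\lceil s/\eta\rceil$ events that are big rods or cake overhangs longer than $\eta$. Letting $\eta\to0$ gives $B(u)\le e^{-\gamma u+o(u)}$. Splitting according to the unit interval that contains $T_{-1}$, and using Eq.~(\ref{shield}), we have for $0\le u_0\le\theta$
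\begin{multline}
\Pr(T_{-1}>u_0,\ T_0>\theta)\\
\le\sum_{k=\lfloor u_0\rfloor}^{\lfloor\theta\rfloor}S(k)G(k)B(\theta-k-1).
\label{split}
\end{multline}
With $u_0=0$, this improves any bound $S\le e^{-\beta\theta+o(\theta)}$ to one with exponent $\min(\beta+p,\gamma)$. Starting from $\beta=0$, we reach $\gamma$ in finitely many steps. In the other direction, there is a positive probability that at $\theta=1$ pore $-1$ is clogged and $w_0>s-\eta$. One rod of length between $s$ and $s+\eta$ achieves this. The width $w_0$ then changes at a rate of at most $q+\Fb(\lambda(s-\eta))$, which tends to $\gamma$ as $\eta\to0$. Thus $S=e^{-\gamma\theta+o(\theta)}$.

A convexity argument allows us to differentiate this relation. For large $\theta$ let $H(u)=\Pr(T_{-1}\le\theta/2,\ T_0>\theta/2+u)$. By Eq.~(\ref{split}), $H(u)$ differs from $S(\theta/2+u)$ by a relative amount of at most $e^{-p\theta/2+o(\theta)}$ for $\theta/4\le u\le\theta$. Open pores clog at a rate of at most 2, so the derivatives also differ by $o(S)$. Now $H$ is a survival probability of a fed pore, which is exposed to rods at total rate 2. Hence $e^{2u}H(u)$ is a power series in $u$ with nonnegative coefficients, and its logarithm is convex in $\ln u$. With $u=\theta e^z/2$, the functions $(2/\theta)\ln[e^{2u}H(u)]$ are therefore convex in $z$, and they converge to $2e^z-\gamma(1+e^z)$ for $|z|\le\ln2$. When convex functions converge to a smooth limit, so do their derivatives at interior points. At $z=0$ this gives $2+H'/H\to2-\gamma$, which proves Eq.~(\ref{late}).

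We can now quantify the steep final rise of $\tN$ seen in~\cite{kms}. Let $L=\ln(N_F\sqrt p)$. If $M$ is bounded and $1\ll L\ll1/p$, the lifetime of the filter is
\begin{equation}
\tF\simeq N_F\,(2L/pv)^{1/2}.
\label{life}
\end{equation}
To see this, put $\theta_\pm=(1\pm\epsilon)(2L/pv)^{1/2}$. Equation~(\ref{avrami}) gives $\ln S(\theta_\pm)=-(1\pm\epsilon)^2L\,[1+o(1)]$. If the block has an open pore, then either its first pore is open or some pore is active. At $\theta_+$ this has probability at most $S(1+N_Fp\theta_+)=O(\sqrt L\,e^LS)$, which tends to zero. At $\theta_-$, Eq.~(\ref{var}) bounds the probability of having no open pore by $(3+2\theta_-)/(N_FS)=O(\sqrt L\,e^{-L}/S)$, which also tends to zero.

If instead $N_F\to\infty$ at fixed parameters, define $\theta_F$ by $N_FS(\theta_F)=1$, so that $\theta_F\sim\gamma^{-1}\ln N_F$. Then
\begin{equation}
\Pr\left(\tF/N_F\le\theta_F+x/\gamma\right)\to\exp(-e^{-x}).
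\label{gumbel}
\end{equation}
This extends the law for independent pores~\cite{sauret} to interacting ones. By Eq.~(\ref{late}), the mean number of open pores at $\theta=\theta_F+x/\gamma$ tends to $e^{-x}$. By Eq.~(\ref{cone}), we may compute the indicator $\chi_i$ that pore $i$ is open from the rods on pores $i-\ell+1,\ldots,i$ alone, with $\ell=\lceil\ln^2N_F\rceil$. The probability of an error is smaller than any power of $1/N_F$. The Chen-Stein bound~\cite{agg} then states that $\Pr(\sum\chi_i=0)$ differs from $\exp(-\sum\av{\chi_i})$ by at most
\[
\sum_{|i-k|<\ell}\av{\chi_i}\av{\chi_k}+\sum_{0<|i-k|<\ell}\av{\chi_i\chi_k}.
\]
Comparing the right-hand pore of each pair with its isolated copy bounds every term by $SG$, up to the negligible error. The total is $O(\ell G)+o(1)$, which vanishes because $G\le N_F^{-p/\gamma+o(1)}$. The fluctuations of $t/N_F$ about $\theta$ vanish as well, and Eq.~(\ref{gumbel}) follows.

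Consider next the waiting times $\tau=\tN-t_{N-1}^{clog}$. A rod that clogs two pores gives $\tau=0$. Rods that clog at least one pore arrive at the rate $\rho_1=\rho-\rho_2$ per pore. As $N_F\to\infty$, the fraction of waiting times equal to $\tau\ge1$ converges in probability to
\begin{equation}
P(\tau)=\int_0^\infty\!\rho_1^2(1-\rho_1)^{\tau-1}d\theta\ \sim\ \frac{1}{\gamma\tau^2},
\label{wait}
\end{equation}
the last form holding as $\tau\to\infty$. Mixtures of this type are familiar from Poisson processes with a slowly varying rate (see, for example, \cite{wheat}).

Given the widths, the probability that the next rod clogs a pore is an average over the block of a bounded function of $(w_i,w_{i+1})$. It changes by $O(1/N_F)$ per rod, and by Eq.~(\ref{cone}) it converges in probability to $\rho_1(t/N_F)$. A success, followed by $\tau-1$ failures and another success, thus has conditional probability $\rho_1^2(1-\rho_1)^{\tau-1}+o(1)$. The indicators of such patterns, minus their conditional probabilities, are uncorrelated when they start more than $\tau$ rods apart. Summing over $t\le\theta_0N_F$ therefore gives the integral up to $\theta_0$. Later cloggings form a fraction $S(\theta_0)+o(1)$, which can be made arbitrarily small.

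For the tail, note that $\rho_1\ge aS$, so any bounded range of $\theta$ contributes an amount exponentially small in $\tau$. At large $\theta$ we have $\rho_2\le SG=o(S)$, so both $\rho$ and $\rho_1$ are asymptotic to $\gamma S$. Taking $S$ as the integration variable reduces the integral, to leading order, to $\int_0\gamma S(1-\gamma S)^{\tau-1}dS\sim1/(\gamma\tau^2)$.

Equation~(\ref{wait}) also contains the plateau reported in~\cite{kms}. An open pore that is not active can be clogged only by a rod longer than $s$, so $\rho_1\le2a+2Y$. For bounded $M$, Eqs.~(\ref{avrami}) and (\ref{active}) make this $O(\sqrt p)$ uniformly in $\theta$. Hence $P(\tau)=P(1)[1-O(\tau\sqrt p)]$, and the distribution is flat for $\tau\ll p^{-1/2}$. This range widens when $\mu$ is lowered, as observed. The bound does not explain the widening that~\cite{kms} also reports when $\lambda$ is lowered.

At the level of the whole filter, the mean clogging rate $K_{cl}=N/\tN$ follows from Eq.~(\ref{main}). In regime ({\em c}), with $x=N/N_F$,
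\begin{equation}
K_{cl}\simeq\sqrt{\frac{pv}{2}}\ \frac{x}{\sqrt{-\ln(1-x)}} .
\end{equation}
This curve has its maximum where $x=-2(1-x)\ln(1-x)$, that is, when $71.5\%$ of the pores are clogged, whatever the dust. For small $x$ it reduces to $K_{cl}=\kappa N^{1/2}$ with $\kappa=(pv/2N_F)^{1/2}$, while regime ({\em b}) has $\kappa=(b/2N_F)^{1/2}$. The prefactor, fitted in~\cite{kms} as a function of $\mu$ and $\lambda$ alone, therefore depends on the size of the filter too.

Finally, we compare distributions. For $X=0$, the widths left by any rod are nondecreasing in the previous widths and in $\lambda$, and nonincreasing in $r$. By induction on the rods, lengthening the rods or lowering $\lambda$ cannot delay any clogging. In particular, adding a lower mode of equal variance to Gaussian dust slows the clogging at every $N$, as found in~\cite{kms}. If the pore sizes $s_i$ are independent and identically distributed, and independent of the offsets $X$, Eq.~(\ref{exact}) holds unchanged with $g$ started from the size distribution. The initial rate becomes $\av{\Fb(s_0)}+\av{\Fb(s_0+s_{-1})}$. By Jensen's inequality, a spread of pore sizes at fixed mean can only raise this rate when $\Fb$ is convex beyond the smallest pore size.

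{\em Concluding Remarks:}~~The model of incremental clogging is exactly solvable, and its exponent does not vary continuously with the dust and the filter. At fixed parameters it equals 1, and in the rare-sticking regimes ({\em b}) and ({\em c}) it equals $1/2$. In regime ({\em c}) the dust and the filter enter only through the product $pv$, so halving the fraction of big rods at fixed $v$ lengthens the life of the filter by only about a factor of $\sqrt2$.

These results have limits. Equation~(\ref{avrami}) and its consequences require that $M$ stay bounded. This fails when cakes almost never reach the next pore, as with $X=s$ and narrow Gaussian dust, since $M\ge1/(p+q)$. The exact solution, the early and late laws, and Eqs.~(\ref{gumbel}) and (\ref{wait}) still hold there, but we have no closed form at intermediate times. The constant in Eq.~(\ref{key}) is not optimized, and at $p\sim10^{-2}$ accurate values should be obtained by iterating Eq.~(\ref{exact}). We have run no simulations, and our comparisons are with the fits and descriptions published in~\cite{kms}. Overhangs in both directions, and the redistribution of flow toward open pores, would spoil Eq.~(\ref{shield}) and remain to be treated.

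\begin{thebibliography}{99}

\bibitem{kms} T.~R.~Krishna Mohan and S.~Sen, arXiv:cond-mat/0404219 (2004). See also T.~R.~Krishna Mohan, S.~Sen and M.~Nakagawa, SAE Technical Paper 2004-01-2331 (2004).

\bibitem{redner} S.~Redner and S.~Datta, Phys. Rev. Lett. {\bf 84}, 6018 (2000).

\bibitem{sauret} A.~Sauret {\it et al.}, Appl. Phys. Lett. {\bf 105}, 074101 (2014); A.~Sauret, K.~Somszor, E.~Villermaux and E.~Dressaire, Phys. Rev. Fluids {\bf 3}, 104301 (2018).

\bibitem{barre} C.~Barr\'e and J.~Talbot, Phys. Rev. E {\bf 92}, 052141 (2015).

\bibitem{kelly} G.~Kelly and T.~G.~Fai, arXiv:2108.01570 (2021).

\bibitem{liot} O.~Liot, A.~Singh, P.~Bacchin, P.~Duru, J.~F.~Morris and P.~Joseph, arXiv:1711.10881 (2017).

\bibitem{kjma} A.~N.~Kolmogorov, Izv. Akad. Nauk SSSR, Ser. Mat. {\bf 1}, 355 (1937); W.~A.~Johnson and R.~F.~Mehl, Trans. AIME {\bf 135}, 416 (1939); M.~Avrami, J. Chem. Phys. {\bf 7}, 1103 (1939).

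\bibitem{bnk} E.~Ben-Naim and P.~L.~Krapivsky, Phys. Rev. E {\bf 54}, 3562 (1996).

\bibitem{chiu} S.~N.~Chiu, Adv. Appl. Probab. {\bf 27}, 889 (1995).

\bibitem{evans} J.~W.~Evans, Rev. Mod. Phys. {\bf 65}, 1281 (1993).

\bibitem{mt} S.~P.~Meyn and R.~L.~Tweedie, {\it Markov Chains and Stochastic Stability} (Springer, London, 1993), Chaps.~16 and 17.

\bibitem{little} J.~D.~C.~Little, Oper. Res. {\bf 9}, 383 (1961).

\bibitem{agg} R.~Arratia, L.~Goldstein and L.~Gordon, Ann. Probab. {\bf 17}, 9 (1989), Theorem~1.

\bibitem{wheat} M.~S.~Wheatland, Solar Phys. {\bf 214}, 361 (2003).

\end{thebibliography}

\end{document}
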